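# Uniqueness and stability of aggregation–diffusion equilibria for kernels less singular than Newtonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary states and self-similar profiles of the fair-competition model of Calvez, Carrillo and Hoffmann for the kernels $|x|^k/k$ with $2-N<k<N$, $k\ne0$, in every dimension $N\ge2$. No symmetry, minimality or finite energy is assumed. For $k<0$ we also prove uniqueness, nondegeneracy and quadratic stability of the optimiser of the associated Hardy–Littlewood–Sobolev (Lane–Emden) inequality, for every finite admissible exponent. This settles the case $\lambda<N-2$ of a problem of Carlen, Lewin, Lieb and Seiringer.

## 1. Introduction

Let $W_k(x)=|x|^k/k$, $\chi>0$ and $\varepsilon\in\{0,1\}$. On probability densities on $\mathbb R^N$ consider
$$\mathcal F[\rho]=\frac1{N(m-1)}\int\rho^m+\chi\int\rho\,(W_k*\rho)+\frac\varepsilon2\int|x|^2\rho .$$
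As in [1], for $k>1-N$ a *stationary state* is a bounded probability density with $\rho^m\in H^1_{loc}$ and
$$\tfrac1N\nabla\rho^m=-\rho\,(2\chi\nabla W_k*\rho+\varepsilon x).\tag{1}$$
The force integral must converge absolutely. This means $\int(1+|y|)^{k-1}\rho<\infty$, which is automatic for $k\le1$. The *fair-competition* exponent is $m_c=1-k/N$. For $m=m_c$, the states with $\varepsilon=1$ are the self-similar profiles of the evolution with $\varepsilon=0$.

For $k=-\lambda<0$ put $Kf=|x|^{-\lambda}*f$, $D(f,g)=\int fKg$ and $D(f)=D(f,f)$. For $m>m_*:=2N/(2N-\lambda)$ and $\rho\geq 0$, the Lane–Emden inequality is
$$D(\rho)\le a\Big(\int\rho\Big)^{\beta}\Big(\int\rho^m\Big)^{\theta},\qquad \theta=\frac{\lambda}{N(m-1)},\quad\beta=2-m\theta,\tag{2}$$
where $a$ is the best constant. The critical coupling $\chi_c$ is the value of $1/a$ at $m=m_c$.

### Previous results

Theorems 2.8, 2.9 and 2.11 of [1] concern $m=m_c$. For $k<0$ they give the following existence result, which we use.

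**(E)** If $\varepsilon=0$ and $\chi=\chi_c$, or if $\varepsilon=1$ and $\chi<\chi_c$, then $\mathcal F$ has a global minimiser, and it is a stationary state.

For $0<k\le1$ they give a self-similar profile. For $k>0$ they exclude radially decreasing states with finite $k$-th moment when $\varepsilon=0$ or $k\ge2$. Remark 2.10 of [1] asks whether the equilibria for $k<0$ are unique, and whether every self-similar profile is a minimiser.

The best results that I know on these questions are as follows.

* Uniqueness holds in the Newtonian case $k=2-N$ [4, 10, 11]. Dimension one is studied in [2].
* For $-N<k\le2-N$ and $m\ge m_c$, uniqueness is proved in [3]. The authors point out that their key inequality fails for $k>2-N$.
* For $\varepsilon=0$, uniqueness is proved in [7] for $\lambda>N-2$ and $m_*<m\le2$, and in [8] for general attractive kernels and $m\ge2$. Transport-type stability estimates based on [8] are in [21].
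* Carlen, Lewin, Lieb and Seiringer [5] prove nondegeneracy and stability for (2) when $\lambda\ge N-2$ and $m\le2$. They state the extension to $m>2$ or $\lambda<N-2$ as an open problem.

Since $m_c<2$, none of these results covers fair competition with $2-N<k<0$.

We also use the symmetry theorem of Carrillo, Hittmeir, Volzone and Yao [6, Theorem 2.2 and its extension to confining potentials in §2].

**(S)** Let $2-N\le k<0$ and $m>1$. A stationary state with $\varepsilon=0$ is radially non-increasing up to translation. A stationary state with $\varepsilon=1$ and finite second moment is radially non-increasing.

### New results

**Theorem A (classification).** Let $N\ge2$, $2-N<k<N$, $k\ne0$ and $m=m_c$.

1. If $k<0$ and $\varepsilon=0$, a stationary state exists if and only if $\chi=\chi_c$. It is unique up to translations and mass-preserving dilations.
2. If $k<0$ and $\varepsilon=1$, a stationary state exists if and only if $\chi<\chi_c$. It is unique.
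3. If $k>0$ and $\varepsilon=0$, there is no stationary state.
4. If $k>0$ and $\varepsilon=1$, then for every $\chi>0$ a stationary state exists if and only if $k(N+k-1)<2N$. It is unique and radially decreasing. Its $k$-th moment is finite if and only if $k(N+k)<2N$.

In cases 1 and 2 every stationary state is a global minimiser. If instead $m>m_c$ and $2-N<k<0$, there is at most one stationary state for each $\chi$ and $\varepsilon$, up to translation when $\varepsilon=0$.

Together with [3], this answers the questions of [1, Remark 2.10] for all $N\ge3$ and $k\in(-N,0)$.

**Theorem B (uniqueness of the optimiser).** Let $0<\lambda<N-2$ and $m_*<m<\infty$. The optimiser of (2) is unique up to translations, dilations and constant multiples. It is nondegenerate in the sense of Proposition 7.

**Theorem C (stability).** In the same range, let $\ell$ be an optimiser and write $\ell_y=\ell(\cdot-y)$. There is $c>0$ such that every $\rho\ge0$ with $\|\rho\|_1=\|\ell\|_1$ and $\|\rho\|_m=\|\ell\|_m$ satisfies
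$$D(\ell)-D(\rho)\ge c\inf_y\Big(\|\rho-\ell_y\|_1^2+\|\rho^{m/2}-\ell_y^{m/2}\|_2^2\Big).\tag{3}$$
Moreover, with $d^2=D(\ell)-\max_yD(\rho,\ell_y)$, the deficit has the two-sided bound
$$c\,d^2\le D(\ell)-D(\rho)\le2d^2.\tag{4}$$

By scaling, (3) implies the inequality of [5, Theorem 1] for all $\lambda<N-2$ and $m_*<m<\infty$. In particular, in case 1 of Theorem A with $\chi=\chi_c$,
$$\mathcal F[\rho]\ge c\inf_{\bar\rho\ \mathrm{stationary}}\|\rho^{m/2}-\bar\rho^{m/2}\|_2^2 .$$
The constant $c$ is not explicit. We do not treat stability for $\lambda\ge N-2$ and $m>2$. For $m<m_c$ we do not classify critical points that are not optimisers.

### Methods and credit

Theorem A rests on a sliding argument with dilations. The underlying comparison of mass concentrations was used dynamically by Kim and Yao [9], for Newtonian and mollified Newtonian kernels. Theorem B follows the scheme of Frank and Lenzmann [12], namely oscillation, nondegeneracy and continuation; see also [5]. We continue in $m$ and end at the fair-competition case. The oscillation step uses total positivity of order two [13]. The kernel property needed for it, Lemma 6, appears in recent work on the Choquard equation [19, Lemma 5.2], and the oscillation principle is also used in [20, Lemma 4.2]. We include proofs of both. Theorem C follows the local-to-global strategy of [16, 5].

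## 2. Radial forces

Let $2-N<k<2$, $k\neq0$. Then $\Delta W_k=(N+k-2)|x|^{k-2}$ is positive, locally integrable and radially strictly decreasing. For $r>0$ and $s\ge0$ set
$$\Gamma(r,s)=\frac{N+k-2}{|\partial B_r|}\int_{B_r}|x-se_1|^{k-2}\,dx .$$
By the divergence theorem, $\Gamma(\cdot,s)$ is the radial derivative of the $W_k$-potential of the uniform probability measure on $\partial B_s$. The function $\Gamma$ is continuous and homogeneous of degree $k-1$, with $\Gamma(r,0)=r^{k-1}$ and $\Gamma(r,\infty)=0$.

It is also *strictly decreasing in $s$*. Given $s<s'$, reflect in the hyperplane $x_1=(s+s')/2$. The part of $B_r$ beyond the hyperplane is reflected into $B_r$, and these two parts cancel in $\Gamma(r,s)-\Gamma(r,s')$. On the rest of $B_r$, which has positive measure, $|x-se_1|<|x-s'e_1|$.

For a radial density $\rho$ put $M_\rho(r)=\int_{B_r}\rho$ and
$$G_\rho(r)=\int\Gamma(r,|y|)\rho(y)\,dy=\int_0^\infty M_\rho(s)\,\big(-d_s\Gamma(r,s)\big).$$
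Then $\nabla W_k*\rho=G_\rho(|x|)\,x/|x|$ whenever $\rho$ is bounded and the force integral converges absolutely. The properties of $\Gamma$ give
$$0<G_\rho(r)\le r^{k-1}\|\rho\|_1,\tag{5}$$
$$M_{\rho_1}\ge M_{\rho_2},\ \ \rho_1\ne\rho_2\quad\Longrightarrow\quad G_{\rho_1}>G_{\rho_2}\ \text{ on }(0,\infty).\tag{6}$$

## 3. Proof of Theorem A

In this section $N\ge2$, and either $2-N<k<0$ and $m\ge m_c$, or $0<k<N$ and $m=m_c$. The function $P(t)=\frac{m}{N(m-1)}t^{m-1}$ is strictly increasing in both cases. For $k>0$ put $A=2\chi k/m$ and $\Lambda=k/(2m)$.

Let $k<2$, and allow any $\varepsilon\ge0$. A *radial state with parameters $(\chi,\varepsilon)$* is a continuous radial probability density, positive exactly on some interval $[0,R)$, such that
$$-\frac{d}{dr}P(\rho)=2\chi G_\rho+\varepsilon r\quad\text{on }(0,R).\tag{7}$$
If $k<0$ we require $R<\infty$. If $k>0$ we require $R=\infty$, $\varepsilon>0$ and $\rho(r)\sim(\varepsilon\Lambda r^2)^{-N/k}$ as $r\to\infty$.

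**Lemma 1.** If $k>0$ and a stationary state exists, then $\varepsilon=1$ and $k(N+k-1)<2N$; in particular $k<2$. For either sign of $k$, every stationary state is a radial state, after a translation if $\varepsilon=0$.

*Proof.* The function $S(x)=\int(W_k(x-y)-W_k(y))\rho(y)\,dy$ is $C^1$, with gradient $\nabla W_k*\rho$. By (1), $\rho^m$ is locally Lipschitz, and $P(\rho)+2\chi S+\varepsilon|x|^2/2$ is constant on each component of $\{\rho>0\}$.

*The case $k<0$.* Here $\nabla S$ is bounded. If $\varepsilon=1$, test (1) with $x\zeta(x/L)$, where $\zeta$ is a standard cut-off. The quantity $I_L=\int|x|^2\zeta(x/L)\rho$ then satisfies $I_L\le C+CI_L^{1/2}$, so the second moment is finite. Thus (S) applies for both values of $\varepsilon$, and (7) follows.

On $[0,R)$ we have $P(\rho)=\frac{2\chi}\lambda K\rho-\varepsilon r^2/2+C_0$. Suppose $R=\infty$. Since $\rho$ and $K\rho$ vanish at infinity, $\varepsilon=C_0=0$. Then $\rho\ge c(1+r)^{-\lambda/(m-1)}\ge c(1+r)^{-N}$, which is not integrable. Hence $R<\infty$.

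*The case $k>0$: tails.* We have $|S(x)|\le C(1+|x|)^k$. For $k\le1$ this follows from subadditivity of $t^k$, and for $k>1$ from the mean value theorem and the moment condition. Since $P(0+)=-\infty$, a component of $\{\rho>0\}$ has no boundary points. Hence
$$v:=\rho^{-k/N}=AS+\varepsilon\Lambda|x|^2+C_0\quad\text{on }\mathbb R^N .$$
If $\varepsilon=0$ or $k\ge2$, this gives $\rho\ge c(1+|x|)^{-N}$, which is impossible. Otherwise $\rho\sim(\Lambda|x|^2)^{-N/k}$, and the moment condition becomes $2N/k>N+k-1$.

*The case $k>0$: symmetry.* We use moving planes in integral form, cf. [14]. For $t>0$ let $\Pi_t=\{x_1>t\}$, and let $x^t$ be the reflection of $x$ in $\partial\Pi_t$. Then
$$S(x)-S(x^t)=-\int_{\Pi_t}\big[W_k(x^t-y)-W_k(x-y)\big]\big(\rho(y)-\rho(y^t)\big)\,dy .$$
For $x,y\in\Pi_t$, concavity of $s^{k/2}$ shows that the bracket lies between $0$ and $2(x_1-t)(y_1-t)|x-y|^{k-2}$. Put
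$$h_t(y)=(y_1-t)_+\big(\rho(y)-\rho(y^t)\big)_+,\qquad E(t)=\big\||x|^{k-2}*h_t\big\|_\infty .$$
Since $|x|^2-|x^t|^2=4t(x_1-t)$, we obtain
$$v(x)-v(x^t)\ge(x_1-t)\big(4\Lambda t-2AE(t)\big)\quad\text{on }\Pi_t .$$
If $E(t)\le2\Lambda t/A$, it follows that $h_t=0$. So for each $t>0$, either $E(t)=0$ or $E(t)>2\Lambda t/A$.

Now $h_t(y)\le C(1+|y|)^{1-2N/k}$, and $2N/k-1>N+k-2$. This majorant therefore lies in $L^{p_1}\cap L^{p_2}$ for some $1<p_1<N/(N+k-2)<p_2$. Hölder's inequality gives $\||x|^{k-2}*h\|_\infty\le C(\|h\|_{p_1}+\|h\|_{p_2})$. By dominated convergence, $E$ is continuous and tends to $0$ at infinity. The dichotomy forces $E\equiv0$.

Thus $\rho(x)\le\rho(x^t)$ on $\Pi_t$ for all $t>0$. The direction $e_1$ was arbitrary, so letting $t\to0$ shows that $\rho$ is radial. Equation (7) follows. ∎

**Lemma 2.** If $k>0$ and $k(N+k-1)<2N$, there is a stationary state with $\varepsilon=1$.

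*Proof.* We modify the fixed point argument of [1] by using (5). Let $\mathcal C$ be the set of functions $\sigma$ on $[0,\infty)$ such that $\sigma(0)=0$ and
$$0\le\sigma(s)-\sigma(r)\le(s^k-r^k)/k\quad\text{for }r<s .$$
This set is convex, and compact for locally uniform convergence.

For $\sigma\in\mathcal C$ and $c>0$, the mass of $(c+A\sigma(|x|)+\Lambda|x|^2)^{-N/k}$ is continuous and strictly decreasing in $c$. It lies between
$$\int(c+A|x|^k/k+\Lambda|x|^2)^{-N/k}dx\quad\text{and}\quad\int(c+\Lambda|x|^2)^{-N/k}dx .$$
The first integral tends to $\infty$ as $c\to0$. The second is finite and tends to $0$ as $c\to\infty$. So exactly one $c$ gives a probability density $\rho_\sigma$, and this $c$ lies in a fixed compact subset of $(0,\infty)$.

By dominated convergence, $\sigma\mapsto\rho_\sigma$ is continuous into $L^1$. By (5), $\sigma\mapsto\int_0^rG_{\rho_\sigma}$ is then a continuous map of $\mathcal C$ into itself. The Schauder–Tychonoff theorem gives a fixed point. Since $\rho_\sigma\le C(1+|x|)^{-2N/k}$, its force integral converges absolutely. Hence $\sigma=S$, and (1) holds. ∎

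For radial states $\rho_1,\rho_2$ let $M_i=M_{\rho_i}$, let $r_i:(0,1)\to(0,R_i)$ be the inverse of $M_i$, and put
$$\Theta(\rho_1,\rho_2)=\sup_{0<z<1}\,r_1(z)/r_2(z).$$
The ratio extends to a positive continuous function on $[0,1]$. Its value at $0$ is $(\rho_2(0)/\rho_1(0))^{1/N}$. If $k<0$, its value at $1$ is $R_1/R_2$. If $k>0$, its value at $1$ is $(\varepsilon_2/\varepsilon_1)^{1/(2-k)}$, because $1-M_i(r)\sim c\,\varepsilon_i^{-N/k}r^{N-2N/k}$. In particular $0<\Theta<\infty$.

**Lemma 3 (no touching).** Let $\rho_i$ be radial states with parameters $(\chi_i,\varepsilon_i)$. Suppose $\chi_1\ge\chi_2$ and $\varepsilon_1\ge\varepsilon_2$, with $\varepsilon_1>\varepsilon_2$ if $k>0$. If $\Theta(\rho_1,\rho_2)=1$, then $\rho_1=\rho_2$ and $(\chi_1,\varepsilon_1)=(\chi_2,\varepsilon_2)$.

*Proof.* We have $M_1\ge M_2$ and $R_1\le R_2$. The ratio $r_1/r_2$ equals $1$ at some $z\in[0,1]$, and $z<1$ if $k>0$. Put $r_*=r_1(z)=r_2(z)<\infty$. Then
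$$M_1(r_*)=M_2(r_*),\qquad\rho_1(r_*)=\rho_2(r_*).$$
For $z=0$ the second equality follows from the value of the ratio. For $z=1$ both densities vanish at $r_*$. For $0<z<1$ it holds because $M_1-M_2$ has a minimum at $r_*$.

Suppose $\rho_1\ne\rho_2$. By (6) and (7), $P(\rho_1)-P(\rho_2)$ is strictly decreasing on $[0,R_1)$. It is continuous and vanishes at $r_*$. If $r_*>0$, then $\rho_1>\rho_2$ on $[0,r_*)$, contradicting $M_1(r_*)=M_2(r_*)$. If $r_*=0$, then $\rho_1<\rho_2$ on $(0,R_1)$, contradicting $M_1\ge M_2$.

So $\rho_1=\rho_2$. Then (7) gives $2(\chi_1-\chi_2)G_{\rho_1}+(\varepsilon_1-\varepsilon_2)r=0$, so the parameters agree. ∎

*Proof of Theorem A.* If $\rho$ is a radial state with parameters $(\chi,\varepsilon)$, then $\rho^{(t)}=t^N\rho(t\,\cdot)$ is a radial state with parameters
$$\big(t^{N(m-m_c)}\chi,\ t^{N(m-1)+2}\varepsilon\big).$$
Here $N(m-1)+2\ge2-k>0$. For $t=\Theta(\rho_1,\rho_2)$ we have $\Theta(\rho_1^{(t)},\rho_2)=1$. We apply Lemma 3 to this pair in three situations.

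(a) Let $\varepsilon=1$ or $m>m_c$, and suppose $\rho_1\ne\rho_2$ have the same parameters. After relabelling, $t>1$. Both parameters of $\rho_1^{(t)}$ are then at least those of $\rho_2$, and one is strictly larger (the second, if $\varepsilon=1$). This contradicts Lemma 3.

(b) Let $m=m_c$, $k<0$, $\varepsilon_1=\varepsilon_2=0$, and label the states so that $\chi_1\ge\chi_2$. Dilations preserve the parameters, so $\rho_2=\rho_1^{(t)}$ and $\chi_1=\chi_2$. By (E), the only possible coupling is $\chi_c$.

(c) Let $m=m_c$ and $k<0$. Suppose $\rho_1$ has parameters $(\chi,1)$ with $\chi\ge\chi_c$, and let $\rho_2$ be the state with parameters $(\chi_c,0)$ given by (E). Lemma 3 gives $t^{2-k}=0$, which is absurd.

With (E) and Lemmas 1 and 2, this proves all assertions on existence, uniqueness and minimality. In case 4, monotonicity follows from (7), and the moment assertion follows from $\rho\sim(\Lambda r^2)^{-N/k}$. ∎

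## 4. Optimisers and their linearisation

From now on $0<\lambda<N-2$, $k=-\lambda$ and $m>m_*$. Put $\alpha=N-\lambda$ and $q=1/(m-1)$. Then
$$\lambda(q+1)<2N,\qquad\beta>0,\qquad\beta+\theta=2-\lambda/N>1 .$$
Let $\mathcal K(r,s)$ be the mean of $|re_1-y|^{-\lambda}$ over $|y|=s$. By superharmonicity,
$$\mathcal K(r,s)\le\max(r,s)^{-\lambda},\qquad\text{so}\qquad\|Kw\|_\infty\le\int|y|^{-\lambda}w\ \text{ for radial }w\ge0.\tag{8}$$
The same bounds hold with $N-2$ in place of $\lambda$.

Let $X$ be the Banach space of continuous radial functions vanishing at infinity. A *$q$-profile* is a nonzero $U\in X$ with $U=K\big[(U-1)_+^q\big]$. For a profile we write
$$u=U-1,\qquad\ell=u_+^q,\qquad V=q\,u^{q-1}\mathbf 1_{\{u>0\}} .$$
Then $U\in C^1$ has bounded gradient, and $U'=-\lambda G_\ell<0$ for $r>0$. So $\{u>0\}$ is a ball $B_R$, and $|u|$ is comparable to $|R-r|$ near $r=R$. In particular $V\in L^1$, $\ell\in W^{1,1}$ and $\nabla\ell=V\nabla U$.

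The next lemma is standard, cf. [15, 5].

**Lemma 4.** Every maximising sequence for (2) with fixed $L^1$ and $L^m$ norms has a subsequence that converges narrowly, after translations, to an optimiser with the same norms. Every optimiser equals, up to the symmetries, the function $\ell$ of a $q$-profile, normalised so that
$$2\int\ell=\beta D(\ell),\qquad2\int\ell^m=m\theta D(\ell).\tag{9}$$

*Proof.* Let $\|\rho_n\|_1=\|\rho_n\|_m=1$ and $D(\rho_n)\to a$. By (2) with a slightly larger exponent $\lambda'$, pairs with $|x-y|<\delta$ contribute $O(\delta^{\lambda'-\lambda})$ to $D(\rho_n)$. Pairs with $|x-y|>1/\delta$ contribute at most $\delta^\lambda$. Hence some ball of fixed radius carries a fixed amount of mass. After translating and extracting, $\rho_n\rightharpoonup\rho\ne0$ in $L^m$.

Choose $L_n\to\infty$ so slowly that the masses of $\rho_n$ in $B_{L_n}$ and in $B_{2L_n}$ both tend to $\xi=\int\rho>0$. We may assume $\int_{B_{L_n}}\rho_n^m\to\eta>0$. The interaction between $B_{L_n}$ and its complement tends to zero, so (2) gives
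$$1\le\xi^\beta\eta^\theta+(1-\xi)^\beta(1-\eta)^\theta .$$
Since $\beta+\theta>1$, Hölder's inequality forces $\xi=\eta=1$. So $\rho_n\to\rho$ narrowly, and the bound near the diagonal gives $D(\rho)=a$. Thus $\rho$ is an optimiser with $\|\rho\|_m=1$.

Now let $\rho$ be any optimiser. By the strict Riesz inequality [17, Theorem 3.9], a translate is radially non-increasing. A dilation and a multiplication achieve (9). The Euler–Lagrange condition then reads $K\rho\le1+\rho^{m-1}$, with equality where $\rho>0$. That is, $\rho=(K\rho-1)_+^q$. Since $K\rho$ vanishes at infinity, $\rho$ has compact support.

Monotonicity gives $\rho\le Cr^{-N/m}$. If $\rho\le Cr^{-b}$ with $\alpha<b<N$, then $K\rho\le Cr^{\alpha-b}$, and hence $\rho\le Cr^{-q(b-\alpha)}$. The gain $b-q(b-\alpha)$ is affine in $b$. It is positive at $b=\alpha$ and at $b=N/m$, where it equals $q\big(\frac{2N}{q+1}-\lambda\big)$. So finitely many steps lead to $b<\alpha$. If $b=\alpha$ occurs, we increase $b$ slightly and take one more step. By (8), $K\rho$ is bounded. Therefore $\rho$ is bounded and $K\rho\in X$. ∎

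For a profile, let $L^2_V=L^2(B_R,V\,dx)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_V$. Define $Tf=K(Vf)$, so that $\langle f,Tf\rangle=D(Vf)\ge0$.

By Schur's test and (8) with exponent $N-2$, the part of the kernel with $|x-y|<\delta$ defines an operator of norm $O(\delta^{N-2-\lambda})$. The remaining part is Hilbert–Schmidt. So $T$ is compact and self-adjoint. Let $\nu_1\ge\nu_2\ge\cdots$ be its eigenvalues on radial functions. We have
$$Tu=qU,\qquad T\partial_jU=\partial_jU,\qquad(1-T)(x\cdot\nabla U)=\alpha U.\tag{10}$$
The first identity follows from $Vu=q\ell$. The others follow by differentiating $K\ell=U$ in $x_j$, and $K[\ell(t\,\cdot)]=t^{-\alpha}U(t\,\cdot)$ in $t$.

**Lemma 5.** If $\ell$ is an optimiser as in Lemma 4, then $\langle f,(1-T)f\rangle\ge0$ whenever $\langle f,U\rangle=0$. In particular $\nu_2\le1$.

*Proof.* By density we may assume that $g=Vf$ is bounded and compactly supported in $B_R$. The hypothesis says that $D(\ell,g)=0$. The function
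$$t\mapsto\log D(\ell+tg)-\beta\log\int(\ell+tg)-\theta\log\int(\ell+tg)^m$$
is maximal at $t=0$. Taking its second derivative and dropping two nonnegative squares gives
$$\frac{2D(g)}{D(\ell)}\le\frac{m\theta}{\int\ell^m}\int(m-1)\ell^{m-2}g^2 .$$
Now use (9) and $(m-1)\ell^{m-2}=1/V$. The bound on $\nu_2$ follows from the min–max principle. ∎

## 5. Nondegeneracy

**Lemma 6** (cf. [19]). If $0<r<r'$ and $0<s<s'$, then
$$\mathcal K(r,s)\mathcal K(r',s')-\mathcal K(r,s')\mathcal K(r',s)>0 .$$

*Proof.* Write $\mathcal K(r,s)=s^{-\lambda}\varphi(r/s)$. It suffices to show that $\log\varphi(e^t)$ is strictly concave, that is, that $y=-r\varphi'/\varphi$ is strictly increasing.

Since $\varphi'=-\lambda\Gamma(\cdot,1)$, the function $y$ is continuous and positive on $(0,\infty)$. The identity $\varphi(1/r)=r^\lambda\varphi(r)$ gives $y(1/r)=\lambda-y(r)$. Thus $0<y<\lambda$, and it suffices to consider $r<1$. There $\varphi$ is smooth, and $y(0)=0$.

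For $r\ne s$ the radial Laplacians of $\mathcal K$ in $r$ and in $s$ agree. With $\vartheta=r\,d/dr$ and $n=N-2$, this says
$$\vartheta(\vartheta+n)\varphi=r^2(\vartheta+\lambda)(\vartheta+\lambda-n)\varphi .$$
In terms of $p(z)=z(n-z)$, it becomes
$$(1-r^2)\,\vartheta y=r^2p(\lambda-y)-p(y).$$
At a zero of $\vartheta y$ in $(0,1)$ we therefore have $(1-r^2)\vartheta^2y=2r^2p(\lambda-y)$. This is positive, because $0<\lambda-y<n$. So once $\vartheta y$ is positive, it stays positive on the rest of $(0,1)$. Since $y(0)=0<y(r)$, it is positive at points arbitrarily close to $0$. ∎

We use the Perron–Frobenius theorem in the following form [18, Theorem XIII.43]. If a compact nonnegative self-adjoint integral operator has an a.e. positive kernel, then its largest eigenvalue is simple and has an a.e. positive eigenfunction.

**Proposition 7.** Every profile has $\nu_1\ne1$ and $\nu_2\ne1$. If $\nu_2\le1$, and in particular for every optimiser,
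$$\ker(1-T)=\operatorname{span}\{\partial_1U,\dots,\partial_NU\}.$$

*Proof.* Let $\phi_1>0$ and $\phi_2$ be orthonormal radial eigenfunctions for $\nu_1$ and $\nu_2$. On antisymmetric functions of two radii, the largest eigenvalue of $T\otimes T$ is $\nu_1\nu_2$, with eigenfunction
$$\phi_1(r)\phi_2(r')-\phi_2(r)\phi_1(r').$$
Identify antisymmetric functions with their restrictions to $\{r<r'\}$. The kernel of $T\otimes T$ then becomes the determinant in Lemma 6. So $\nu_2>0$, and the displayed function has one sign for a.e. $r<r'$. By (8), both $\phi_i$ are continuous on $(0,R)$. Hence $\phi_2/\phi_1$ is monotone. Since $\phi_2\perp\phi_1$ and $u$ is strictly decreasing, there is $r_0\in(0,R)$ such that $\phi_2\cdot(u-u(r_0))$ has one sign and is not identically zero.

Suppose $Tf=f$. Pairing $f$ with the third identity in (10) gives $\langle f,U\rangle=0$. The first then gives $\langle f,u\rangle=0$. Hence $f$ is orthogonal to $1=U-u$ and to $u-u(r_0)$. This excludes $f=\phi_1$ and $f=\phi_2$, so $\nu_1\neq1$ and $\nu_2\ne1$. If $\nu_2\le1$, it follows that $1$ is not a radial eigenvalue.

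Finally, let $Tf=f$ with $f$ orthogonal to every $\partial_jU$. Let $\sigma$ be the reflection in a hyperplane $e^\perp$. On $\sigma$-odd functions restricted to $\{x\cdot e>0\}$, the operator $T$ has the positive kernel $|x-y|^{-\lambda}-|x-\sigma y|^{-\lambda}$. It has the positive eigenfunction $-\partial_eU$ with eigenvalue $1$. So $1$ is its largest eigenvalue and is simple. Thus $f-f\circ\sigma$ is a multiple of $\partial_eU$, and it vanishes by orthogonality. As $e$ is arbitrary, $f$ is radial, and hence zero if $\nu_2\le1$. ∎

## 6. Proof of Theorem B

By Lemmas 4 and 5, it suffices to show that there is at most one $q$-profile with $\nu_2\le1$. The exponent $m_c$ corresponds to $q_c=N/\lambda>1$.

**Step 1: the case $q\le q_c$.** For any profile, $\ell/\|\ell\|_1$ is a radial state with $\varepsilon=0$ and some $\chi>0$. If $m>m_c$, a dilation gives $\chi$ any prescribed value. So by (a) and (b) of Section 3, any two $q$-profiles satisfy $\ell_2=c\,\ell_1(b\,\cdot)$ for some $b,c>0$.

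Then $U_2=cb^{-\alpha}U_1(b\,\cdot)$. At the edge of the support both profiles equal $1$, so $cb^{-\alpha}=1$. Hence $\ell_2=\ell_1(b\,\cdot)$, which gives $c=b=1$. So there is at most one $q$-profile.

**Step 2: compactness.** Fix $q_0>q_c$ with $\lambda(q_0+1)<2N$. We claim that
$$\mathcal S=\{(U,q): q\in[q_c,q_0],\ U\text{ is a $q$-profile}\}$$
is compact in $X\times[q_c,q_0]$. Constants in this step depend only on $N$, $\lambda$ and $q_0$.

Let $M=\int\ell$. From $U(R)=1$ and (8) we get $R^\lambda\le M\le(2R)^\lambda$. By the monotonicity and homogeneity of $\Gamma$,
$$u(R/2)=\lambda\int_{R/2}^RG_\ell\,dr\ge\lambda M\int_{R/2}^R\Gamma(r,R)\,dr=cMR^{-\lambda}\ge c .$$
Therefore $cR^N\le M\le(2R)^\lambda$, so $R$ and $M$ are bounded.

Integration by parts and symmetrisation of the double integral give the Pohozaev identity
$$\frac N{q+1}\int\ell^m=-\int\ell\,x\cdot\nabla U=\frac\lambda2D(\ell)=\frac\lambda2\Big(\int\ell^m+M\Big).$$
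Hence $\|\ell\|_m\le C$. Put $L=U(0)=\max U>1$. Split the integral $K\ell(0)$ at radius $\delta$, and use Hölder's inequality on the outer part. Since $\lambda(q+1)\ge N+\lambda$, we get
$$L\le CL^q\delta^\alpha+C\delta^{N/(q+1)-\lambda}.$$
Choose $\delta$ so that the first term equals $L/2$. Then $L\le CL^\kappa$, where
$$\kappa=\frac{q-1}\alpha\Big(\lambda-\frac N{q+1}\Big),\qquad1-\kappa=\frac q\alpha\Big(\frac{2N}{q+1}-\lambda\Big)\ge c>0 .$$
So the functions $\ell$ are uniformly bounded and supported in a fixed ball. The functions $U=K\ell$ are therefore uniformly Lipschitz and decay uniformly. Any limit solves the equation and has $U(0)\ge1$, so it is a profile. This proves the claim.

**Step 3: continuation.** The map $F(U,q)=U-K[(U-1)_+^q]$ and its derivative $\partial_UF=1-KV$ are continuous on $X\times(1,\infty)$, and $KV$ is compact on $X$.

The number $\nu_2$ is continuous on $\mathcal S$. Indeed, it is the second eigenvalue of $V^{1/2}KV^{1/2}$ on $L^2_{rad}(\mathbb R^N)$, and $V$ varies continuously in $L^\infty$ with support in a fixed ball. By Proposition 7, the set
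$$\mathcal G=\mathcal S\cap\{\nu_2\le1\}=\mathcal S\cap\{\nu_2<1\}$$
is compact and relatively open in $\mathcal S$.

At a point of $\mathcal G$, the operator $\partial_UF$ is injective on $X$ by Proposition 7, and hence invertible. By the implicit function theorem, $\mathcal G$ is locally a continuous graph over $q$. Since $\mathcal G$ is compact, the number of its points over $q$ is finite and locally constant on $[q_c,q_0]$. By Step 1 this number is at most one at $q_c$. So it is at most one at $q_0$. ∎

## 7. Proof of Theorem C

By scaling, we may take $\ell$ to be the optimiser normalised as in Lemma 4.

**Step 1: spectral gap.** Let $Y=\operatorname{span}\{1,U,\partial_1U,\dots,\partial_NU\}\subset L^2_V$. There is $\gamma\in(0,1)$ such that
$$\langle f,Tf\rangle\le(1-\gamma)\|f\|_V^2\quad\text{for all }f\perp Y.\tag{11}$$
Otherwise, compactness and Lemma 5 give $0\ne f\perp Y$ with $\langle f,(1-T)f\rangle=0$. This $f$ minimises the form on $U^\perp$, so $(1-T)f$ is a multiple of $U$. By (10) and Proposition 7, $f=c\,x\cdot\nabla U+e\cdot\nabla U$ for some $c\in\mathbb R$ and $e\in\mathbb R^N$. Then $0=\langle f,1\rangle=-cN\int\ell$. So $c=0$ and $f\in Y$, a contradiction.

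**Step 2: an exact expansion.** The function $y\mapsto D(\rho,\ell_y)=\int\rho\,U(\cdot-y)$ is positive and $C^1$, and it vanishes at infinity. Translate $\rho$ so that its maximum is at $y=0$, and put $g=\rho-\ell$. Then
$$\int g=0,\qquad\int g\nabla U=0,\qquad\int gU=-d^2,\tag{12}$$
$$D(\ell)-D(\rho)=2d^2-D(g).\tag{13}$$
This gives the upper bound in (4). Since $u=\ell^{m-1}-u_-$ and $\int\rho^m=\int\ell^m$, we also have
$$d^2=\int H,\qquad H:=\frac1m\big(\rho^m-\ell^m-m\ell^{m-1}g\big)+u_-\rho\ \ge0 .$$
If $d=0$ then $\rho=\ell$, so assume $d>0$.

Let $\Omega=\{x\in B_R:|g|\le\eta\ell\}$. Taylor's formula gives $H=(1+O(\eta))\,g^2/(2V)$ on $\Omega$. Fix $\eta\in(0,1)$ so small that
$$(1-\gamma)\,g^2/V\le(2-\gamma)H\quad\text{on }\Omega.\tag{14}$$
Put $h=g\mathbf 1_\Omega$ and $b=|g-h|$. For $t\ge0$ with $|t-1|\ge\eta$ we have $t^m-1-m(t-1)\ge c(|t-1|^m+|t-1|)$. Outside $B_R$ we have $H=\rho^m/m+|u|\rho$. Therefore
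$$b^m+|u|\,b\le CH.\tag{15}$$

**Step 3: $b$ is negligible.** We claim that, uniformly in $\rho$,
$$\|b\|_1=o(d)\quad\text{and}\quad D(b)=o(d^2)\qquad\text{as }d\to0.\tag{16}$$
For small $\tau$, the set $\Sigma_\tau=\{|u|<\tau\}$ is an annulus around $\partial B_R$ of volume $O(\tau)$. By (15) and Hölder's inequality,
$$\|b\|_1\le Cd^2/\tau+C\tau^{1-1/m}d^{2/m}.$$
Taking $\tau=d^{(2m-2)/(2m-1)}$ gives $\|b\|_1\le Cd^{2m/(2m-1)}=o(d)$.

If $m\le2$, then (2) and (15) give $D(b)=o(d^{\beta+2\theta})$. This suffices, because $\beta+2\theta=2+(2-m)\theta\ge2$.

If $m>2$, then $q<1$, and (15) gives
$$b^2|u|^{1-q}=(b^m)^q(|u|b)^{1-q}\le CH .$$
Let $w=|u|^{q-1}\mathbf 1_{\Sigma_\tau}$. By (8), $\|Kw\|_\infty\le C\tau^q$. Schur's test then yields
$$D(b\mathbf 1_{\Sigma_\tau})\le\|Kw\|_\infty\int b^2|u|^{1-q}\le C\tau^qd^2 .$$
On the complement, (2) and (15) yield $D(b\mathbf 1_{\Sigma_\tau^c})\le C\tau^{-\beta}d^{2(\beta+\theta)}$. Since $\beta+\theta>1$, letting first $d\to0$ and then $\tau\to0$ proves (16).

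**Step 4: conclusion.** Let $f=h/V$. By (14), $(1-\gamma)\|f\|_V^2\le(2-\gamma)d^2$. The functions $1$, $U$ and $\partial_jU$ are bounded. So (12) and (16) show that the projection of $f$ onto $Y$ has norm $o(d)$. By (11),
$$D(h)=\langle f,Tf\rangle\le(2-\gamma)d^2+o(d^2).$$
Also $D(g)^{1/2}\le D(h)^{1/2}+D(b)^{1/2}$. By (13) and (16), there is $d_0>0$ such that
$$D(\ell)-D(\rho)\ge\tfrac\gamma2d^2\quad\text{whenever }d\le d_0 .$$

By Lemma 4 and Theorem B, $d\to0$ along every maximising sequence with the given norms. So the deficit has a positive lower bound on $\{d\ge d_0\}$. Since $d^2\le D(\ell)$, the lower bound in (4) follows.

Finally, the inequality $(t^{m/2}-1)^2\le C\big(t^m-1-m(t-1)\big)$ for $t\ge0$ gives $\|\rho^{m/2}-\ell^{m/2}\|_2^2\le Cd^2$. For small $d$ we also have
$$\|g\|_1\le\|V\|_1^{1/2}\|f\|_V+\|b\|_1\le Cd .$$
For the remaining $d$ this bound follows from $\|g\|_1\le2\|\ell\|_1$. Thus (4) implies (3). ∎

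## References

1. V. Calvez, J. A. Carrillo, F. Hoffmann, *Equilibria of homogeneous functionals in the fair-competition regime*, Nonlinear Anal. 159 (2017); arXiv:1610.00939.
2. V. Calvez, J. A. Carrillo, F. Hoffmann, *The geometry of diffusing and self-attracting particles in a one-dimensional fair-competition regime*, arXiv:1612.08225.
3. V. Calvez, J. A. Carrillo, F. Hoffmann, *Uniqueness of stationary states for singular Keller–Segel type models*, Nonlinear Anal. 205 (2021); arXiv:1905.07788.
4. A. Blanchet, J. A. Carrillo, P. Laurençot, *Critical mass for a Patlak–Keller–Segel model with degenerate diffusion in higher dimensions*, Calc. Var. PDE 35 (2009).
5. E. Carlen, M. Lewin, E. H. Lieb, R. Seiringer, *Stability estimate for the Lane–Emden inequality*, arXiv:2410.20113.
6. J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, *Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics*, Invent. Math. 218 (2019); arXiv:1603.07767.
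7. H. Chan, M. d. M. González, Y. Huang, E. Mainini, B. Volzone, *Uniqueness of entire ground states for the fractional plasma problem*, Calc. Var. PDE 59 (2020); arXiv:2003.01093.
8. M. G. Delgadino, X. Yan, Y. Yao, *Uniqueness and non-uniqueness of steady states of aggregation-diffusion equations*, Comm. Pure Appl. Math. 75 (2022); arXiv:1908.09782.
9. I. Kim, Y. Yao, *The Patlak–Keller–Segel model and its variations: properties of solutions via maximum principle*, SIAM J. Math. Anal. 44 (2012); arXiv:1102.0092.
10. Y. Yao, *Asymptotic behavior for critical Patlak–Keller–Segel model and a repulsive-attractive aggregation equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014).
11. E. H. Lieb, S. Oxford, *Improved lower bound on the indirect Coulomb energy*, Int. J. Quantum Chem. 19 (1981).
12. R. L. Frank, E. Lenzmann, *Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$*, Acta Math. 210 (2013).
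13. F. R. Gantmacher, M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.
14. W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).
15. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
16. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
17. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.
18. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.
19. *Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy*, arXiv:2611.05138.
20. *Uniqueness of extremizers and convergence of the Euler–Lagrange iteration for the critical Hardy–Littlewood–Sobolev inequality*, arXiv:2611.08222.
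21. Y. Deng, *Quantitative stability of aggregation-diffusion under local attraction*, arXiv:2610.07264.
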